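\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\SqInf}{\mathsf{SqInf}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Discrete Isoperimetric Inequalities from a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isoperimetric inequalities of Boolean analysis have been extended to dependent coordinates under structural hypotheses, such as a bounded-degree Markov property or a Dobrushin condition that yields a curvature bound. We show that a spectral gap alone forces inequalities of this kind. Let $\mu$ be any marginally bounded measure on a finite product space whose pinnings all have Glauber spectral gap at least $\gamma$. Then the Poincar\'e inequality improves itself: every Boolean function $f$ with sensitivity $s(f)$ satisfies $\E[s(f)^\theta]\ge c\,\Var(f)$ with $\theta=1-\Omega(\gamma)$, in every dimension. We obtain fractional forms of the Kahn--Kalai--Linial inequality, both of Talagrand's inequalities, the Eldan--Gross inequality, and Bourgain's junta theorem. The order of $1-\theta$ is optimal. In particular, Talagrand's exponent $1/2$ can fail even if every pinning satisfies a log-Sobolev inequality. We recover the exponent $1/2$ for bounded-degree Markov random fields with hard constraints, including the hardcore model throughout its uniqueness regime.
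\end{abstract}

\section{Introduction}

A Boolean function that is far from constant must have a large boundary. The simplest statement of this kind is the Poincar\'e inequality, which counts boundary edges. The deeper results of Boolean analysis say more: the boundary cannot be concentrated on very few vertices, and a small boundary must point along few coordinates. These results underlie sharp thresholds, junta approximation and the theory of voting.

For dependent coordinates, the Poincar\'e inequality is now well understood. It is the spectral gap of the Glauber dynamics, and spectral independence establishes it for many models and all of their pinnings \cite{ALO20,CLV21,GP26}. The deeper inequalities have required additional structure. Koehler, Lifshitz, Minzer and Mossel \cite{KLMM24} use a log-Sobolev inequality and a Markov property on a bounded-degree graph. Chen, Chen and Zhang \cite{CCZ26} use a log-Sobolev inequality and a curvature bound, both derived from a Dobrushin condition. This paper asks how much of the theory follows from the spectral gap itself.

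\subsection{Influence and boundary on product spaces}

Let $\Sigma$ be a finite set and let $\mu$ be a probability measure on $\Sigma^n$ with support $\Omega$. We write $x\sim_i y$ if $x,y\in\Omega$ differ exactly in coordinate $i$, and we call $\{x,y\}$ an \emph{edge} in direction $i$. Boolean functions take values in $\{0,1\}$. A \emph{boundary edge} of $f$ is an edge on which $f$ is not constant. Coordinate $i$ is \emph{pivotal} at $x$ if $x$ lies on a boundary edge in direction $i$, and the \emph{sensitivity} $s(f)(x)$ is the number of pivotal coordinates.

\begin{enumerate}[(1)]
\item The \emph{influence} $\Inf_i(f)$ is the probability that $i$ is pivotal. We put $\Inf(f)=\sum_i\Inf_i(f)$ and $\SqInf(f)=\sum_i\Inf_i(f)^2$.
\item An \emph{orientation} assigns each boundary edge to one of its endpoints. Let $d(x)$ count the directions in which some edge is assigned to $x$. The \emph{$\theta$-surface area} is
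\[
\SA_\theta(f):=\min_{\text{orientations}}\E_\mu[d^\theta]\ \le\ \E_\mu[s(f)^\theta].
\]
A lower bound on $\SA_\theta$ therefore gives the two-sided, one-sided and robust \cite{KMS18} forms of an inequality at once.
\item The \emph{noise sensitivity} is $\NS_q(f):=\Pr[f(X)\ne f(X')]$. Here $X\sim\mu$, a block contains each coordinate independently with probability $q$, and $X'$ is obtained by resampling the block from its conditional law.
\end{enumerate}

\subsection{The known inequalities}

For the uniform measure on $\{\pm1\}^n$, the Poincar\'e inequality reads $\E[s(f)]\gtrsim\Var(f)$. It has several classical refinements.

\paragraph{Influence inequalities \cite{KKL88,Tal94}.} The Kahn--Kalai--Linial (KKL) inequality states that some influence is at least of order $\Var(f)\log n/n$. It follows from Talagrand's $L^1$--$L^2$ inequality, $\Var(f)\lesssim\sum_i\Inf_i(f)/\log(e/\Inf_i(f))$.

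\paragraph{Surface-area inequalities \cite{Tal93,EG22}.} Talagrand proved $\E\sqrt{s(f)}\gtrsim\Var(f)\sqrt{\log(e/\Var(f))}$. Eldan and Gross showed that the logarithm may be replaced by $\log(1+e/\SqInf(f))$, settling a conjecture from \cite{Tal97}.

\paragraph{Junta theorems \cite{Fri98,Bou02}.} A function of bounded total influence is close to a function of boundedly many coordinates. Bourgain showed that the same is true when $\NS_q(f)$ is much smaller than $q^{1/2+o(1)}$.

\medskip
The influence inequalities were extended to bounded-degree Markov random fields in \cite{KLMM24}. The influence and surface-area inequalities were extended to fully supported Dobrushin measures in \cite{CCZ26}.

\subsection{Main results}

A \emph{pinning} $\tau$ fixes the coordinates outside a \emph{free set} $B(\tau)\subseteq[n]$ to values of positive probability. We write $\mu^\tau$ for the conditional measure. The empty pinning is allowed.

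\begin{definition}\label{def:adm}
Let $b,\gamma\in(0,1]$. The measure $\mu$ is \emph{$(b,\gamma)$-admissible} if the following hold for every pinning $\tau$.
\begin{enumerate}[(i)]
\item (Marginal boundedness) Each probability $\mu^\tau(X_i=a)$ is either $0$ or at least $b$.
\item (Spectral gap) For every real function $g$,
\[
\gamma\,\Var_{\mu^\tau}(g)\le\sum_{i=1}^n\E_{\mu^\tau}\big[\Var_{\mu^\tau}(g\mid X_{-i})\big].
\]
\end{enumerate}
\end{definition}

Condition (ii) says that the discrete-time Glauber dynamics of each pinning has relaxation time at most $n/\gamma$. We assume no curvature bound, Markov property or log-Sobolev inequality, and we allow hard constraints.

The measures in the main theorem of \cite{CCZ26} are admissible, by \cite{Mar19}. So is every totally connected, marginally bounded, spectrally independent pairwise spin system, on a graph of any degree \cite{CLV21,GP26}. Admissibility also survives marginalizing out coordinates, and multiplying $\mu$ by any function bounded above and below. Both operations can destroy the Markov property.

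\begin{theorem}\label{thm:main}
For $b,\gamma\in(0,1]$ there are $\theta\in(\frac12,1)$, $\kappa\in(0,1)$ and $c>0$, depending only on $b$ and $\gamma$, such that the following hold for every $(b,\gamma)$-admissible $\mu$ and every nonconstant Boolean $f$.
\begin{enumerate}[(1)]
\item KKL-type inequality:
\[ \max_i\Inf_i(f)\ge c\,\frac{(\log n)^\kappa}{n}\,\Var_\mu(f). \]
\item $L^1$--$L^2$-type inequality:
\[ c\,\Var_\mu(f)\le\sum_{i=1}^n\frac{\Inf_i(f)}{\log^\kappa(e/\Inf_i(f))}. \]
\item Variance--surface-area inequality:
\[ \SA_\theta(f)\ge c\,\Var_\mu(f)\,\log^\kappa\Big(\frac e{\Var_\mu(f)}\Big). \]
\item Eldan--Gross-type inequality:
\[ \SA_\theta(f)\ge c\,\Var_\mu(f)\,\log^\kappa\Big(1+\frac e{\SqInf(f)}\Big). \]
\end{enumerate}
One can take $1-\theta\ge c_0b\gamma$ and $\kappa\ge c_0(b\gamma)^3$, where $c_0>0$ is absolute. If $\mu$ also satisfies a log-Sobolev inequality with constant $\rho$, then (3) holds with $\log^\theta$ in place of $\log^\kappa$, and $c$ then depends also on $\rho$.
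\end{theorem}

The main point is that $\theta<1$, which is a polynomial gain over the Poincar\'e inequality. For example, (3) shows that every set of vertices meeting all boundary edges has measure at least $c\,n^{-\theta}\Var_\mu(f)$. The direct consequence of the spectral gap is only $c\,n^{-1}\Var_\mu(f)$. The same exponent governs a version of Bourgain's theorem.

\begin{theorem}[Junta theorem]\label{thm:junta}
Let $\theta$ be as above. There is $K=K(b,\gamma)$ such that for all $q,\delta\in(0,1)$ there is $N=N(b,\gamma,q,\delta)$ with the following property. Under any $(b,\gamma)$-admissible measure, every Boolean $f$ agrees with a function of at most $N$ coordinates, except with probability at most $Kq^{-\theta}\NS_q(f)+\delta$.
\end{theorem}

Condition (ii) gives $\NS_q(f)\le q\,\Inf(f)/\gamma$. So a qualitative form of Friedgut's theorem follows by taking $q$ small.

One might expect that a better argument would give $\theta=1/2$. This is false, and the dependence of $\theta$ on $\gamma$ in Theorem~\ref{thm:main} has the right order.

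\begin{theorem}[Optimality]\label{thm:sharp}
For odd $n$ and $\alpha\in(0,1)$, let $\mu_\alpha(x)\propto|x_1+\dots+x_n|^\alpha$ on $\{\pm1\}^n$. There are absolute constants $c_1,C_1>0$ such that $\mu_\alpha$ is $(\frac14,c_1(1-\alpha))$-admissible, and every pinning satisfies a log-Sobolev inequality with constant $c_1(1-\alpha)$. However, the majority function has variance $\frac14$ and satisfies, for every $\theta\in(0,1]$,
\[
\E_{\mu_\alpha}[s(\mathrm{Maj})^\theta]\le C_1\,n^{\theta-(1+\alpha)/2}.
\]
\end{theorem}

Thus, for $b=1/4$ and small $\gamma$, the best surface-area exponent is $1-\Theta(\gamma)$. Moreover, the square-root inequalities of \cite{CCZ26} become false if the curvature hypothesis is dropped, even if the log-Sobolev inequality is assumed for all pinnings. Proposition~\ref{prop:notch} shows that the hypothesis on pinnings cannot be dropped either.

Locality restores the classical exponent. We say that $\mu$ is \emph{Markov} with respect to a graph $G$ on $[n]$ if, under every $\mu^\tau$, the spins in distinct components of $G[B(\tau)]$ are independent.

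\begin{theorem}\label{thm:mrf}
Let $\mu$ be $(b,\gamma)$-admissible and Markov with respect to a graph of maximum degree at most $\Delta$. Then $\SA_{1/2}(f)\ge c(b,\gamma,\Delta)\Var_\mu(f)$ for all Boolean $f$. If $\mu$ also satisfies a log-Sobolev inequality with constant $\rho$, then for nonconstant $f$,
\begin{equation}\label{eq:sqrt}
\SA_{1/2}(f)\ge c(b,\gamma,\Delta,\rho)\,\Var_\mu(f)\sqrt{\log(e/\Var_\mu(f))}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:hardcore}
Let $\Delta\ge3$ and $0<\lambda<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. The hardcore model with fugacity $\lambda$ on any graph of maximum degree at most $\Delta$ satisfies \eqref{eq:sqrt}, with a constant depending only on $\Delta$ and $\lambda$.
\end{corollary}

We do not claim that $\kappa$ is optimal. When the hypotheses of \cite{KLMM24} or \cite{CCZ26} hold, those papers give the classical exponents, which are better than ours. Our bound on $N$ in Theorem~\ref{thm:junta} is of tower type, and all our inequalities concern Boolean functions.

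\paragraph{Paper organization.} Section~\ref{sec:approach} explains the method and its sources. Section~\ref{sec:prelim} introduces the random pinning process, and Section~\ref{sec:smooth} proves two regularity estimates for it. Theorems~\ref{thm:main} and~\ref{thm:junta} are proved in Section~\ref{sec:iso}. Section~\ref{sec:sharp} and Appendix~\ref{app:hardy} treat optimality. Section~\ref{sec:mrf} treats Markov random fields.

\section{Our Approach: Self-Improvement across Scales}\label{sec:approach}

\subsection{A running example and the proof strategy}

This subsection is informal. Under $\mu_\alpha$, the normalized magnetization has limiting density proportional to $|y|^\alpha e^{-y^2/2}$. The boundary of majority lies at $y=0$, and it becomes thinner as $\alpha$ grows. At $\alpha=1$ we have $\E[s(\mathrm{Maj})]\asymp1$, so majority itself does not violate the Poincar\'e inequality. Nevertheless the spectral gap tends to zero. To see this, smooth majority at $L$ different scales and average the results. The gradients live on essentially different sets, so the average has energy of order $1/L$.

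We show that this mechanism is universal. Let $V(t)$ be the expected variance of $f$ that remains when each coordinate is left free with probability $e^{-t}$.

\begin{enumerate}[\bfseries Step 1.]
\item We smooth $f$ at scale $t$ by resampling the free coordinates. The smoothed function has energy $O(e^tV(t))$. Its gradient also has a bounded fourth moment, controlled by the quadratic variation of a bounded martingale. This estimate replaces curvature.
\item We truncate the smoothed functions. Each one is then constant across all edges except boundary edges of $f$ and edges touching a set of measure $O(V(t))$. By Step~1, the gradients at different scales are almost orthogonal away from the boundary of $f$. Applying the spectral gap to their average gives, up to boundary terms,
\[
V(0)\lesssim\frac1{b\gamma L^2}\sum_{l=1}^Le^lV(l).
\]
\item For $L$ a large multiple of $1/(b\gamma)$, this inequality is a contraction. Applying it inside every pinning shows that $V(t)$ cannot decay faster than $e^{-(1-1/L)t}$ unless the boundary of $f$ is large.
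\end{enumerate}

\subsection{Comparison with previous work}

\paragraph{Comparison with \cite{CCZ26}.} That paper follows the semigroup method of \cite{CEL12,IZ26}, and commutes the gradient with the semigroup by means of a curvature bound. Such a commutation leads to the exponent $1/2$, so Theorem~\ref{thm:sharp} rules it out for general admissible measures. We never compare the gradient of a smoothed function with a smoothed gradient.

\paragraph{Comparison with \cite{KZ08}.} Keith and Zhong proved that on a complete doubling metric measure space, a $p$-Poincar\'e inequality on all balls, with $p>1$, implies one with a smaller exponent. The idea of averaging many truncations is theirs, and Theorem~\ref{thm:main} is an analogue of their theorem for sets, with pinnings in the role of balls. Their exponent depends on the doubling constant, which is exponential in $n$ here. We replace covering arguments and Lipschitz extensions by martingale estimates. Power weights are the standard examples in that theory \cite{HKM93}, and they suggested $\mu_\alpha$.

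\paragraph{Comparison with \cite{EKLM25}.} Eldan, Kindler, Lifshitz and Minzer derive surface-area inequalities on the uniform cube, including versions for $\E[s(f)^\theta]$, from random restrictions. Their starting point is that first-level Fourier coefficients are averages of derivatives. That identity fails for dependent coordinates. We use random restrictions in the same way, and the proof of Theorem~\ref{thm:mrf} follows their outline, with the identity replaced by local Poisson equations.

\subsection{Other related works}

Random pinning is the coordinate-by-coordinate localization scheme of \cite{ALO20,CE22}. It is known that a spectral gap implies spectral independence \cite{AJKPV24}, and that marginal boundedness upgrades this to an entropic statement \cite{CLV21,BCC22,GP26}. Lemmas~\ref{lem:si} and~\ref{lem:ei} are versions of these facts, and we include short proofs. The use of small components in Section~\ref{sec:mrf} comes from \cite{CLV21}. Guo and Pan \cite{GP26} use a magnetization bottleneck to show that spectral independence does not imply entropy factorization for many-body interactions. In $\mu_\alpha$ the bottleneck is too mild to affect the log-Sobolev constant. Hopkins \cite{Hop26} proves KKL-type theorems of a different form on high-dimensional expanders.

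\section{Preliminaries}\label{sec:prelim}

Throughout, $A\lesssim B$ means $A\le CB$ for an absolute constant $C$. The letter $K\ge1$ denotes constants depending only on $b$ and $\gamma$. Until the end of Section~\ref{sec:iso}, $\mu$ is $(b,\gamma)$-admissible. We regard $\mu^\tau$ as a measure on $\Sigma^n$, so it is also $(b,\gamma)$-admissible. We abbreviate $\E_{\mu^\tau}$ and $\Var_{\mu^\tau}$ to $\E^\tau$ and $\Var^\tau$.

\subsection{Dirichlet form}

For $x\sim_iy$, let $p(x,y)=\mu(X_i=y_i\mid X_{-i}=x_{-i})\ge b$. The edge $e=\{x,y\}$ has conductance $c(e)=\mu(x)p(x,y)=\mu(y)p(y,x)$, and we write $|\nabla_eg|=|g(x)-g(y)|$. Put
\[
\Gamma_i(g)(x)=\frac12\sum_{y\sim_ix}p(x,y)(g(y)-g(x))^2,\qquad
\Gamma=\sum_i\Gamma_i,\qquad
\cE(g)=\E_\mu\Gamma(g)=\sum_ec(e)|\nabla_eg|^2 .
\]
Condition (ii) gives $\gamma\Var_\mu(g)\le\cE(g)$. For any set $Z$,
\begin{equation}\label{eq:touch}
\sum_{e\text{ in direction }i,\ e\cap Z\ne\emptyset}c(e)|\nabla_eg|^2\le2\,\E_\mu[\Gamma_i(g)\one_Z].
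\end{equation}

The \emph{log-Sobolev inequality with constant $\rho$} is $\Ent_\mu(g^2)\le\frac2\rho\cE(g)$. It implies a spectral gap of at least $\rho$. It also implies $\|P_sg\|_2\le\|g\|_{1+e^{-2\rho s}}$, where $P_s$ is the Glauber semigroup in which each coordinate is updated at rate one \cite{DSC96}.

\subsection{Random pinnings}

Let $X\sim\mu$, and let $T_1,\dots,T_n$ be independent rate-one exponential variables, independent of $X$. Put $B_t=\{i:T_i>t\}$, and let $\tau_t$ be the pinning that agrees with $X$ outside $B_t$. Given $\tau_t$, the law of $X$ is $\mu^{\tau_t}$. The process $(\tau_t)$ is a finite Markov chain with generator
\[
\mathcal G\varphi(\tau)=\sum_{i\in B(\tau)}\sum_a\mu_i^\tau(a)\big(\varphi(\tau,i\leftarrow a)-\varphi(\tau)\big),
\]
where $\mu_i^\tau$ is the law of $X_i$ under $\mu^\tau$. Given $\tau_t=\tau$, the future of the process is the pinning process of $\mu^\tau$.

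For a real function $f$, define
\[
m(\tau)=\E^\tau f,\qquad a_i(\tau)=\Var^\tau\big(\E^\tau[f\mid X_i]\big),\qquad v(\tau)=\sum_ia_i(\tau),\qquad V(t)=\E\,\Var^{\tau_t}(f).
\]
Note that $a_i(\tau)=0$ for $i\notin B(\tau)$. Since $\mathcal Gm=0$ and $\mathcal G(m^2)=v$, Dynkin's formula gives
\begin{equation}\label{eq:qv}
\E\Big[\int_t^\infty v(\tau_u)\dd u\ \Big|\ \tau_t\Big]=\Var^{\tau_t}(f).
\end{equation}
In particular, $V$ is nonincreasing. For Boolean $f$ we have $V(t)\le ne^{-t}$ and
\begin{equation}\label{eq:l1}
\E|f(X)-m(\tau_t)|=2V(t)=\NS_{e^{-t}}(f).
\end{equation}

\begin{lemma}\label{lem:si}
For every pinning $\tau$, functions $\ell_i:\Sigma\to\mathbb R$, and real $f$,
\[
\Var^\tau\Big(\sum_i\ell_i(X_i)\Big)\le\frac1\gamma\sum_i\Var^\tau(\ell_i(X_i)),
\qquad
v(\tau)\le\frac1\gamma\Var^\tau(f).
\]
\end{lemma}

\begin{proof}
The first inequality follows from (ii), because conditioning on $X_{-i}$ lowers the expected variance of $\ell_i(X_i)$. For the second, take $\ell_i(X_i)=\E^\tau[f\mid X_i]$ and $\ell=\sum_i\ell_i(X_i)$. Then $v(\tau)=\mathrm{Cov}^\tau(f,\ell)$ and $\Var^\tau(\ell)\le v(\tau)/\gamma$. Apply Cauchy--Schwarz.
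\end{proof}

\section{Smoothing by Random Pinnings}\label{sec:smooth}

\subsection{Gradient estimates}

Fix a Boolean $f$, and define
\[
h_t(x)=\E[m(\tau_t)\mid X=x],\qquad g_l=\int_l^{l+1}h_t\dd t .
\]
By \eqref{eq:l1}, $\E_\mu|h_t-f|\le2V(t)$ and $\E_\mu|g_l-f|\le2V(l)$.

\begin{lemma}\label{lem:reverse}
For all $i$, $t\ge0$ and $x\in\Omega$,
\[
\Gamma_i(h_t)(x)\le\frac{e^t}b\,\E[a_i(\tau_t)\mid X=x].
\]
\end{lemma}

\begin{proof}
Let $y\sim_ix$. Let $\sigma$ be the random pinning with free set $B_t\cup\{i\}$ that agrees with $x$, and hence with $y$, on the other coordinates. The event $i\in B_t$ is independent of $\sigma$, so
\[
h_t(x)-h_t(y)=(1-e^{-t})\,\E\big[m(\sigma,i\leftarrow x_i)-m(\sigma,i\leftarrow y_i)\big].
\]
Both $x_i$ and $y_i$ have probability at least $b$ under $\mu^\sigma_i$. Hence the square of the difference inside the expectation is at most $2a_i(\sigma)/b$. By Jensen's inequality, $(h_t(x)-h_t(y))^2\le\frac2b\E\,a_i(\sigma)$. Finally, $\E[a_i(\tau_t)\mid X=x]=e^{-t}\,\E\,a_i(\sigma)$ and $\sum_{y\sim_ix}p(x,y)\le1$.
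\end{proof}

By convexity of $\Gamma_i$, it follows that
\begin{equation}\label{eq:gl}
\Gamma_i(g_l)\le\frac{e^{l+1}}b\,\E\Big[\int_l^{l+1}a_i(\tau_t)\dd t\ \Big|\ X\Big].
\end{equation}

\begin{lemma}\label{lem:moments}
We have $\|\Gamma(g_l)\|_1\lesssim e^lV(l)/b$ and $\|\Gamma(g_l)\|_2\lesssim e^l\sqrt{V(l)}/b$, with norms taken under $\mu$.
\end{lemma}

\begin{proof}
Let $Q=\int_l^\infty v(\tau_t)\dd t$. By \eqref{eq:gl}, $\Gamma(g_l)\le e^{l+1}b^{-1}\E[Q\mid X]$. By \eqref{eq:qv}, $\E Q=V(l)$ and
\[
\E Q^2=2\,\E\int_l^\infty v(\tau_t)\Var^{\tau_t}(f)\dd t\le\frac12V(l).\qedhere
\]
\end{proof}

\subsection{Weak hypercontractivity}

Put $D=2/(b\gamma)^2$.

\begin{lemma}\label{lem:ei}
Every probability measure $\nu\ll\mu$ satisfies $\sum_i\chi^2(\nu_i\|\mu_i)\le D\,\KL(\nu\|\mu)$.
\end{lemma}

\begin{proof}
Let $\ell_i(a)=\nu_i(a)-\mu_i(a)$ and $\ell(x)=\sum_i\ell_i(x_i)$. Set $R^2=\sum_{i,a}\ell_i(a)^2$, so that $R^2=\E_\nu\ell-\E_\mu\ell$. In this proof we run the pinning process with $X\sim\nu$, and we put $u(\tau)=\E_{\mu^\tau}\ell$. Since $u$ is harmonic for the process under $\mu$, Dynkin's formula gives
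\[
R^2=\E\int_0^\infty\sum_{i\in B_t}\sum_a\big(\nu_i^{\tau_t}(a)-\mu_i^{\tau_t}(a)\big)\big(u(\tau_t,i\leftarrow a)-u(\tau_t)\big)\dd t .
\]
Let $v_\ell$ be the quantity $v$ associated with $\ell$ and $\mu$. By Cauchy--Schwarz,
\[
R^4\le\Big(\E\int_0^\infty\sum_i\chi^2(\nu_i^{\tau_t}\|\mu_i^{\tau_t})\dd t\Big)\Big(\E\int_0^\infty v_\ell(\tau_t)\dd t\Big).
\]

By (i) and Pinsker's inequality, each $\chi^2$ is at most $2/b$ times the corresponding relative entropy. By the chain rule, these relative entropies sum and integrate to $\KL(\nu\|\mu)$. So the first factor is at most $2\KL(\nu\|\mu)/b$.

Both parts of Lemma~\ref{lem:si} together give $v_\ell(\tau)\le\gamma^{-2}\sum_{i\in B(\tau)}\sum_a\ell_i(a)^2$. Each coordinate stays free for expected time one, so the second factor is at most $R^2/\gamma^2$. Thus $R^2\le2\KL(\nu\|\mu)/(b\gamma^2)$. Finally, $\sum_i\chi^2(\nu_i\|\mu_i)\le R^2/b$.
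\end{proof}

\begin{lemma}\label{lem:hyper}
For every $E\subseteq\Omega$, $i\in[n]$ and $t\ge0$,
\[
\E\big[\one_{\{i\in B_t\}}\,\mu^{\tau_t}(E)^2\big]\le e^{-t}\mu(E)^{1+e^{-Dt}} .
\]
\end{lemma}

\begin{proof}
Let $\pi(\tau)=\mu^\tau(E)$. If $\pi(\tau)>0$, put $\nu=\mu^\tau(\cdot\mid E)$. Then $\KL(\nu\|\mu^\tau)=\log(1/\pi(\tau))$ and
\[
\pi(\tau,j\leftarrow a)=\pi(\tau)\,\nu_j(a)/\mu_j^\tau(a).
\]
For $p\in[1,2]$ and $r\ge0$, concavity of $r^{p-1}$ gives $r^p-1-p(r-1)\le(p-1)(r-1)^2$. Together with Lemma~\ref{lem:ei} for $\mu^\tau$, this yields
\[
\mathcal G(\pi^p)\le D(p-1)\,\pi^p\log(1/\pi).
\]
Both sides vanish where $\pi=0$. Take $p(s)=1+e^{D(s-t)}$, so that $p'=D(p-1)$. Then $\E\,\pi(\tau_s)^{p(s)}$ is nonincreasing on $[0,t]$. Hence $\E\,\pi(\tau_t)^2\le\mu(E)^{1+e^{-Dt}}$.

Let $\sigma$ be $\tau_t$ with coordinate $i$ left free. The left side in the lemma equals $e^{-t}\E\,\pi(\sigma)^2$. By Jensen's inequality, $\E\,\pi(\sigma)^2\le\E\,\pi(\tau_t)^2$.
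\end{proof}

\section{Isoperimetric Inequalities from a Spectral Gap}\label{sec:iso}

A \emph{cover} for a Boolean function $f$ consists of sets $Z_i,E_i\subseteq\Omega$, for $i\in[n]$, such that every boundary edge in direction $i$ has an endpoint in $Z_i\cup E_i$. The sets $Z_i$ will be charged through a surface area, and the sets $E_i$ through influences. Put
\[
z(t)=\Pr\Big[X\in\bigcup_{i\in B_t}Z_i\Big],\qquad
W(t)=\E\sum_{i\in B_t}\mu^{\tau_t}(E_i)^2 .
\]

\subsection{Averaging over scales}

\begin{proposition}\label{prop:step}
There is an integer $L=L(b,\gamma)\ge2$, with $L\lesssim1/(b\gamma)$, such that for every Boolean $f$ and every cover,
\[
\Var_\mu(f)\le\frac1{6L}\sum_{l=1}^Le^lV(l)+K\Big(z(0)+\int_1^{L+1}W(t)\dd t\Big).
\]
\end{proposition}

\begin{proof}
We choose $L$ at the end. Let $\Phi$ equal $0$ on $[0,\frac13]$, equal $1$ on $[\frac23,1]$, and be linear in between. Put
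\[
F_l=\Phi(g_l),\qquad F=\frac1L\sum_{l=1}^LF_l,\qquad A_l=\{|g_l-f|>\tfrac13\},\qquad Z=\bigcup_iZ_i .
\]
Then $\Gamma_i(F_l)\le9\Gamma_i(g_l)$ and $|F_l-f|\le\one_{A_l}$. By Markov's inequality, $\mu(A_l)\le6V(l)$. Write
\[
N_l=e^l\big(V(l)+\mu(Z)\big),\qquad N=\sum_{l=1}^LN_l .
\]
By Minkowski and Cauchy--Schwarz,
\begin{equation}\label{eq:close}
\|F-f\|_2^2\le\frac6{L^2}\Big(\sum_{l=1}^L\sqrt{V(l)}\Big)^2\lesssim\frac N{L^2}.
\end{equation}

Let $\mathcal C$ consist of the edges that have some direction $i$ and an endpoint in $E_i$. We bound the energy of $F$ outside and inside $\mathcal C$ separately.

\emph{Edges outside $\mathcal C$.} Suppose that $e\notin\mathcal C$ and $|\nabla_eF_l|\ne0$. Either $e$ meets $A_l$, or $F_l=f$ on $e$ and $e$ is a boundary edge. In both cases $e$ meets $A_l\cup Z$. For $k\le l$, Cauchy--Schwarz, \eqref{eq:touch} and Lemma~\ref{lem:moments} therefore give
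\begin{align*}
\sum_{e\notin\mathcal C}c(e)|\nabla_eF_k||\nabla_eF_l|
&\le\cE(F_l)^{1/2}\big(2\,\E_\mu[\Gamma(F_k)\one_{A_l\cup Z}]\big)^{1/2}\\
&\le\cE(F_l)^{1/2}\big(2\,\|\Gamma(F_k)\|_2\,\mu(A_l\cup Z)^{1/2}\big)^{1/2}\\
&\lesssim\frac1b\,N_l^{1/2}\big(e^{k/2}N_k^{1/2}\cdot e^{-l/2}N_l^{1/2}\big)^{1/2}\\
&\le\frac1b\,e^{-(l-k)/4}(N_k+N_l).
\end{align*}
Summing over $k$ and $l$ yields
\begin{equation}\label{eq:outside}
\sum_{e\notin\mathcal C}c(e)|\nabla_eF|^2\lesssim\frac N{bL^2}.
\end{equation}

\emph{Edges in $\mathcal C$.} Put $\pi_i(\tau)=\mu^\tau(E_i)$. By \eqref{eq:touch} and \eqref{eq:gl},
\[
\sum_{e\in\mathcal C}c(e)|\nabla_eF_l|^2
\lesssim\frac{e^l}b\int_l^{l+1}\sum_i\E\big[a_i(\tau_t)\pi_i(\tau_t)\big]\dd t
\le\frac{e^l}b\Big(\frac{V(l)}L+L\int_l^{l+1}W(t)\dd t\Big).
\]
The last step uses $\pi_i\le1/L+L\pi_i^2$, the bound $a_i(\tau)\le\one_{\{i\in B(\tau)\}}$, and \eqref{eq:qv}. By convexity,
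\begin{equation}\label{eq:inside}
\sum_{e\in\mathcal C}c(e)|\nabla_eF|^2\lesssim\frac N{bL^2}+\frac{e^L}b\int_1^{L+1}W(t)\dd t .
\end{equation}

The spectral gap gives $\Var_\mu(f)\le2\|F-f\|_2^2+2\cE(F)/\gamma$. By \eqref{eq:close}, \eqref{eq:outside} and \eqref{eq:inside}, there is an absolute constant $C\ge1$ with
\[
\Var_\mu(f)\le\frac{CN}{b\gamma L^2}+\frac{Ce^L}{b\gamma}\int_1^{L+1}W(t)\dd t .
\]
Take $L=\lceil6C/(b\gamma)\rceil$, and note that $\mu(Z)=z(0)$.
\end{proof}

\subsection{The master inequality}

With this value of $L$, set
\[
\varepsilon=\frac1{2L},\qquad\theta=1-\varepsilon,\qquad\kappa=\frac\varepsilon{2D},\qquad
\psi(u)=\frac u{\log^{2\kappa}(e/u)},\qquad\psi(0)=0 .
\]
These values of $\theta$ and $\kappa$ satisfy the bounds stated in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:master}
Let $\vartheta\in[\theta-\varepsilon,\theta]$. For every Boolean $f$, every cover, and every $T\ge0$,
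\begin{equation}\label{eq:horizon}
\sup_{t\le T}e^{\vartheta t}V(t)\le K\Big(e^{\vartheta T}V(T)+\sup_{t\le T}e^{\vartheta t}z(t)+\sum_i\psi(\mu(E_i))\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:master}
\Var_\mu(f)\le\sup_{t\ge0}e^{\vartheta t}V(t)\le K\Big(\E_\mu\Big[\Big(\sum_i\one_{Z_i}\Big)^\vartheta\Big]+\sum_i\psi(\mu(E_i))\Big).
\end{equation}
\end{theorem}

\begin{proof}
Under $\mu^{\tau_t}$, the sets $Z_i,E_i$ with $i\in B_t$ form a cover, with empty sets in the other directions. Apply Proposition~\ref{prop:step} to $\mu^{\tau_t}$ and take expectations. By the Markov property,
\begin{equation}\label{eq:recursion}
V(t)\le\frac1{6L}\sum_{l=1}^Le^lV(t+l)+K\Big(z(t)+\int_{t+1}^{t+L+1}W(u)\dd u\Big).
\end{equation}

Let $M$ be the left side of \eqref{eq:horizon}. Since $V$ is nonincreasing, $e^{\vartheta u}V(u)\le M+e^Le^{\vartheta T}V(T)$ for all $u\le T+L$. Also $e^{(1-\vartheta)l}\le e$ for $l\le L$. Multiplying \eqref{eq:recursion} by $e^{\vartheta t}$ and taking the supremum over $t\le T$ gives
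\[
M\le\frac e6M+K\Big(e^{\vartheta T}V(T)+\sup_{t\le T}e^{\vartheta t}z(t)+\sup_{u\ge0}e^{\vartheta u}W(u)\Big).
\]
The first term on the right can be absorbed into the left side.

It remains to bound $W$. Put $y=e^{-Du}\le1$, so that $e^{-\varepsilon u}=y^{2\kappa}$. By Lemma~\ref{lem:hyper},
\[
e^{\vartheta u}W(u)\le\sum_i\mu(E_i)\,y^{2\kappa}\mu(E_i)^y .
\]
For $\Lambda\ge0$ we have $y^{2\kappa}(1+\Lambda)^{2\kappa}\le1+y\Lambda\le e^{y\Lambda}$. Taking $\Lambda=\log(1/\mu(E_i))$ bounds the $i$-th term by $\psi(\mu(E_i))$. This proves \eqref{eq:horizon}.

For \eqref{eq:master}, let $T\to\infty$. Then $e^{\vartheta T}V(T)\le ne^{-\varepsilon T}\to0$. With $\zeta=\sum_i\one_{Z_i}$, a union bound gives $z(t)\le\E_\mu\min\{1,e^{-t}\zeta\}\le e^{-\vartheta t}\E_\mu[\zeta^\vartheta]$.
\end{proof}

\subsection{Influence and surface-area inequalities}

The last assertion of Theorem~\ref{thm:main} uses the following standard consequence of hypercontractivity.

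\begin{lemma}\label{lem:lsi}
Let $\mu$ satisfy a log-Sobolev inequality with constant $\rho$. Let $f$ be a nonconstant Boolean function, and suppose $V(t)\le Me^{-\vartheta t}$ for all $t\ge0$, where $\vartheta\in(0,1]$. Then $M\ge c(\rho)\Var_\mu(f)\log^\vartheta(e/\Var_\mu(f))$.
\end{lemma}

\begin{proof}
We may assume $\beta:=\E_\mu f\le\frac12$. Let $(Y_s)$ be the stationary Glauber dynamics, and take $s=1/\log(1/\beta)$. By hypercontractivity,
\[
\Pr[f(Y_0)\ne f(Y_s)]=2\big(\beta-\|P_{s/2}f\|_2^2\big)\ge2\big(\beta-\beta^{1+\tanh(\rho s/2)}\big)\ge c(\rho)\beta .
\]
Let $B$ be the set of coordinates updated by time $s$. It contains each coordinate independently with probability $q=1-e^{-s}\le s$. Given the update times, $Y_0$ and $Y_s$ both have law $\mu$ and agree outside $B$. Comparing each of $f(Y_0)$ and $f(Y_s)$ with the conditional mean of $f$ given the coordinates outside $B$, we get
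\[
\Pr[f(Y_0)\ne f(Y_s)]\le4V(\log(1/q))\le4Ms^\vartheta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sigma^2=\Var_\mu(f)$.

\emph{Parts (2) and (1).} In \eqref{eq:master}, let $Z_i=\emptyset$ and let $E_i$ be the set where $i$ is pivotal. This gives (2), even with exponent $2\kappa$. If $\max_i\Inf_i(f)\ge n^{-1/2}$, then (1) is immediate. Otherwise every logarithm in (2) is at least $\frac12\log n$, and (1) follows.

\emph{Parts (3) and (4).} Fix an orientation. Let $O_i$ be the set of points to which an edge in direction $i$ is assigned. Then $d=\sum_i\one_{O_i}$ and $\mu(O_i)\le\Inf_i(f)$. Put $S=\E_\mu[d^\theta]$. Given $u\in(0,1]$, let $\Lambda=\log(e/u)$ and define $R\ge1$ by $R^\varepsilon=\Lambda^\kappa$. Consider the cover
\[
Z_i=O_i\cap\{d>R\},\qquad E_i=O_i\cap\{d\le R\}.
\]
It satisfies
\[
\E_\mu\Big[\Big(\sum_i\one_{Z_i}\Big)^{\theta-\varepsilon}\Big]\le SR^{-\varepsilon},
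\qquad
\sum_i\mu(E_i)\le SR^\varepsilon .
\]
Moreover $\psi(J)\le J\Lambda^{-2\kappa}+u^{-1}J^2\one_{\{J>u\}}$ for $J\in[0,1]$. Thus \eqref{eq:master} with $\vartheta=\theta-\varepsilon$ gives
\begin{equation}\label{eq:threshold}
\sigma^2\le K\Big(\frac{2S}{\log^\kappa(e/u)}+\frac1u\sum_{i:\,\Inf_i(f)>u}\Inf_i(f)^2\Big).
\end{equation}

Whenever $i$ is pivotal, each value of $f$ has probability at least $b$ given $X_{-i}$. Hence $b\,\Inf_i(f)\le\min\{\E_\mu f,1-\E_\mu f\}\le2\sigma^2$. For $u=\min\{1,2\sigma^2/b\}$ the sum in \eqref{eq:threshold} is empty, and (3) follows.

For (4), let $K$ be the constant in \eqref{eq:threshold}. If $\sigma^2\le2K\sqrt{\SqInf(f)}$, then (4) follows from (3). Otherwise take $u=\sqrt{\SqInf(f)}<1$. The second term in \eqref{eq:threshold} then contributes at most $\sigma^2/2$. Since $\log(e/u)\ge\frac12\log(1+e/\SqInf(f))$, we obtain (4).

\emph{The log-Sobolev refinement.} Taking $Z_i=O_i$ and $E_i=\emptyset$ in \eqref{eq:master} gives $V(t)\le KSe^{-\theta t}$. Apply Lemma~\ref{lem:lsi}.
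\end{proof}

\subsection{The junta theorem}

\begin{proof}[Proof of Theorem~\ref{thm:junta}]
Let $T=\log(1/q)$ and $A=\{|h_T-f|>\frac13\}$, so that $\mu(A)\le6V(T)$. Take $Z_i=A$ for all $i$. Let $E_i$ be the set of endpoints of those boundary edges in direction $i$ that avoid $A$. These sets form a cover. On $E_i$ we have $\Gamma_i(h_T)\ge b/18$. So Lemmas~\ref{lem:reverse} and~\ref{lem:si} give
\[
\sum_i\mu(E_i)\le\frac{18e^T}{b^2}\,\E\,v(\tau_T)\le I:=\frac{5e^T}{b^2\gamma}.
\]

Fix $\eta>0$ and put $u_0=1$. Given $u_k$, choose $u_{k+1}\in(0,u_k)$ so small that $w:=u_{k+1}b^{-I/u_k}$ satisfies $w\le1$ and $I\log^{-2\kappa}(e/w)\le\eta$. For some $k<\lceil I/\eta\rceil$, the numbers $\mu(E_i)$ lying in $(u_{k+1},u_k]$ have sum at most $\eta$. Let $H=\{i:\mu(E_i)>u_k\}$. Then $|H|\le I/u_k$, which is bounded in terms of $b,\gamma,q,\eta$.

Every possible value of $X_H$ has probability at least $b^{|H|}$. So if $\mu(E_i)\le u_{k+1}$, then $\mu(E_i\mid X_H)\le w$. Using $\psi(J)\le J$ for the other $i\notin H$, we get
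\[
\sum_{i\notin H}\E\,\psi\big(\mu(E_i\mid X_H)\big)\le2\eta .
\]

Apply \eqref{eq:horizon} with $\vartheta=\theta$ to $\mu(\cdot\mid X_H)$, using the cover in the directions outside $H$. For this measure $z(t)\le\mu(A\mid X_H)$. Also, pinning $H$ only lowers the average value of $V(T)$. Averaging over $X_H$ gives
\[
\E\,\Var_\mu(f\mid X_H)\le K\big(7e^{\theta T}V(T)+2\eta\big).
\]
The more likely value of $f$ given $X_H$ differs from $f$ with probability at most twice the left side. Take $\eta=\delta/(4K)$ and use \eqref{eq:l1}.
\end{proof}

\section{Optimality of the Exponent}\label{sec:sharp}

We reduce the log-Sobolev inequality for symmetric measures to one dimension. We use the theorem of Lee and Yau \cite{LY98}: for the uniform measure on the points of $\{\pm1\}^m$ with $k$ plus signs, where $0<k<m$,
\begin{equation}\label{eq:ly}
\Ent_k(g^2)\lesssim\frac1m\log\Big(\frac{m^2}{k(m-k)}\Big)\,\E_k\sum_y(g(y)-g(x))^2 .
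\end{equation}
The sum runs over the points $y$ obtained from $x$ by exchanging a plus and a minus.

\begin{lemma}\label{lem:radial}
Let $\nu(x)=2^{-m}w_k/\mathcal Z$ for $x\in\{\pm1\}^m$ with $k$ plus signs, where $w_k>0$ and $\frac14\le w_{k+1}/w_k\le4$. Put $\beta_k=2^{-m}\binom mk$, $\pi_k=\beta_kw_k/\mathcal Z$ and $c_k=(m-k)\pi_k$. Suppose that
\begin{equation}\label{eq:1d}
\Ent_\pi(G^2)\le\mathcal B\sum_{k=0}^{m-1}c_k(G_{k+1}-G_k)^2\qquad\text{for all }G .
\end{equation}
Then $\Ent_\nu(g^2)\lesssim(1+\mathcal B)\,\cE(g)$ for all $g$.
\end{lemma}

\begin{proof}
Let $\mathcal D_k$ be the sum of $|\nabla_eg|^2$ over the edges between levels $k$ and $k+1$. Then $\cE(g)\asymp\sum_k2^{-m}w_k\mathcal D_k/\mathcal Z$. With $G_k=(\E_kg^2)^{1/2}$,
\[
\Ent_\nu(g^2)=\sum_k\pi_k\Ent_k(g^2)+\Ent_\pi(G^2).
\]

There are $(m-k)\binom mk$ edges between levels $k$ and $k+1$, and a uniformly random one has uniform endpoints. Minkowski's inequality therefore gives $c_k(G_{k+1}-G_k)^2\le2^{-m}w_k\mathcal D_k/\mathcal Z$. So the second term is $O(\mathcal B\,\cE(g))$.

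For $1\le k\le m/2$, route each exchange in \eqref{eq:ly} through level $k+1$. Each edge is used by $2k$ ordered pairs, so
\[
\binom mk\Ent_k(g^2)\lesssim\frac km\log\Big(\frac{2m}k\Big)\mathcal D_k\lesssim\mathcal D_k .
\]
For $k>m/2$, use level $k-1$ instead. So the first term is $O(\cE(g))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The sum $x_1+\dots+x_n$ is odd, so adjacent weights have ratio at most $3$. This gives condition (i) with $b=\frac14$.

A pinning with $m\ge1$ free coordinates has the form in Lemma~\ref{lem:radial}, with $w_k=|a+2k-m|^\alpha$ and $a+m$ odd. Lemma~\ref{lem:hardy} proves \eqref{eq:1d} with $\mathcal B\lesssim1/(1-\alpha)$. This gives the log-Sobolev inequality, and hence the spectral gap.

Majority is balanced, and its sensitivity vanishes unless $|\sum_ix_i|=1$. Under the uniform measure this event has probability $O(n^{-1/2})$, while $\E|\sum_ix_i|^\alpha\gtrsim n^{\alpha/2}$. So the event has $\mu_\alpha$-probability $O(n^{-(1+\alpha)/2})$. On it, $s(\mathrm{Maj})\le n$.
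\end{proof}

\begin{proposition}\label{prop:notch}
For odd $n$, let $\mu(x)\propto\min\{1,2^{|\sum_ix_i|}/\sqrt n\}$ on $\{\pm1\}^n$. Then $\mu$ satisfies condition (i) with $b=\frac15$, and a log-Sobolev inequality with an absolute constant. But for every fixed $\theta<1$ and $\kappa,c>0$, each of the inequalities (1)--(4) of Theorem~\ref{thm:main} fails for majority when $n$ is large.
\end{proposition}

\begin{proof}
Adjacent weights have ratio at most $4$, and $\mathcal Z\asymp1$. We use the notation of Appendix~\ref{app:hardy} and compare with the uniform measure, which is the case $\alpha=0$ there. The tail probabilities increase by at most a constant factor. Where $w_k<1$ we have $\beta_k\asymp n^{-1/2}$ and $1/c_k\lesssim2^{-|2k-n|}$. So each resistance $\mathcal R(k_0,k)$ increases by at most a constant factor and an additive constant. Hence $\mathcal B_0\lesssim1$, and Lemma~\ref{lem:radial} gives the log-Sobolev inequality.

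On the other hand, $\mu(|\sum_ix_i|=1)\lesssim1/n$. So every influence of majority is $O(1/n)$, and $\E_\mu[s(\mathrm{Maj})^\theta]\lesssim n^{\theta-1}$.
\end{proof}

\section{Application to Markov Random Fields}\label{sec:mrf}

\begin{proof}[Proof of Theorem~\ref{thm:mrf}]
We may assume $\Delta\ge1$. Fix an orientation, and let $O_i$ and $d$ be as in the proof of Theorem~\ref{thm:main}.

Fix a pinning $\tau$. The measure $\mu^\tau$ is a product over the components $C$ of $G[B(\tau)]$. Each factor is the law of $X_C$ under a pinning of all other coordinates. So it has spectral gap at least $\gamma$, and its atoms have mass at least $b^{|C|}$.

Put $\ell_C=\sum_{i\in C}(\E^\tau[f\mid X_i]-\E^\tau f)$. Let $u_C$ solve $-\mathcal L_Cu_C=\ell_C$, where $\mathcal L_C$ is the Glauber generator of the factor on $C$. By the spectral gap and Lemma~\ref{lem:si},
\[
\E^\tau\Gamma(u_C)\le\frac1\gamma\Var^\tau(\ell_C)\le\frac1{\gamma^2}\sum_{i\in C}a_i(\tau),
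\]
where $\Gamma$ refers to $\mu^\tau$. The function $\Gamma(u_C)$ depends only on $X_C$, so it is at most $b^{-|C|}$ times its mean. Let $u=\sum_Cu_C$, and let $C(i)$ be the component of $i$. Then, pointwise,
\[
\sum_{i\in B(\tau)}b^{|C(i)|}\Gamma_i(u)\le v(\tau)/\gamma^2 .
\]

Now $v(\tau)=\E^\tau[f\sum_C\ell_C]$ is the Dirichlet form of $f$ and $u$ under $\mu^\tau$. Only boundary edges contribute to it. Charging each one to its assigned endpoint and using Cauchy--Schwarz,
\[
v(\tau)\le\sum_{i\in B(\tau)}\E^\tau\big[\one_{O_i}\sqrt{2\Gamma_i(u)}\big]
\le\frac{\sqrt{2v(\tau)}}\gamma\,\E^\tau\Big[\Big(\sum_{i\in B(\tau)}b^{-|C(i)|}\one_{O_i}\Big)^{1/2}\Big].
\]
By Lemma~\ref{lem:si}, the factor in front is at most $\gamma^{-3/2}$.

At most $(e\Delta)^{k-1}$ connected sets of size $k$ contain a given vertex \cite{BCKL13}. So for $t\ge t_0:=\log(2e\Delta/b)$,
\[
\E\big[\one_{\{i\in B_t\}}b^{-|C(i)|}\big]\le\sum_{k\ge1}(e\Delta)^{k-1}(e^{-t}/b)^k\le2e^{-t}/b .
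\]
Since $B_t$ is independent of $X$, Jensen's inequality gives
\[
\E\,v(\tau_t)\le\gamma^{-3/2}(2e^{-t}/b)^{1/2}\,\E_\mu\sqrt d\qquad(t\ge t_0).
\]
By \eqref{eq:qv}, $V(t)\le Ke^{-t/2}\E_\mu\sqrt d$ for $t\ge t_0$.

Finally, $-V'(t)=\E\,v(\tau_t)\le V(t)/\gamma$, so $V(0)\le e^{t_0/\gamma}V(t_0)$. Hence the bound on $V(t)$ holds for all $t\ge0$, with a constant that also depends on $\Delta$. Taking $t=0$ gives the first assertion, and Lemma~\ref{lem:lsi} gives \eqref{eq:sqrt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardcore}]
Apart from deterministic coordinates, every pinning is a hardcore model on an induced subgraph. So condition (i) holds with $b=\min\{1,\lambda\}(1+\lambda)^{-\Delta-1}$. Chen, Liu and Vigoda \cite{CLV21} prove that in the stated range of $\lambda$, the hardcore model on every graph of maximum degree at most $\Delta$ satisfies a log-Sobolev inequality whose constant, in our normalization, depends only on $\Delta$ and $\lambda$. This also gives condition (ii). Apply Theorem~\ref{thm:mrf}.
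\end{proof}

\begin{thebibliography}{AJKPV24}\small
\bibitem[AJKPV24]{AJKPV24} N. Anari, V. Jain, F. Koehler, H. T. Pham, and T.-D. Vuong. Universality of spectral independence with applications to fast mixing in spin glasses. \emph{SODA}, 2024.
\bibitem[ALO20]{ALO20} N. Anari, K. Liu, and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. \emph{FOCS}, 2020.
\bibitem[BCC+22]{BCC22} A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. \v Stefankovi\v c, and E. Vigoda. On mixing of Markov chains: coupling, spectral independence, and entropy factorization. \emph{Electron. J. Probab.} 27, 2022.
\bibitem[BCKL13]{BCKL13} C. Borgs, J. Chayes, J. Kahn, and L. Lov\'asz. Left and right convergence of graphs with bounded degree. \emph{Random Structures Algorithms} 42, 2013.
\bibitem[Bou02]{Bou02} J. Bourgain. On the distribution of the Fourier spectrum of Boolean functions. \emph{Israel J. Math.} 131, 2002.
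\bibitem[CCZ26]{CCZ26} Z. Chen, Z. Chen, and X. Zhang. Discrete isoperimetric inequalities via curvature. arXiv:2609.24687, 2026.
\bibitem[CE22]{CE22} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
\bibitem[CEL12]{CEL12} D. Cordero-Erausquin and M. Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, 2012.
\bibitem[CLV21]{CLV21} Z. Chen, K. Liu, and E. Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{STOC}, 2021. Full version: arXiv:2011.02075.
\bibitem[DSC96]{DSC96} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6, 1996.
\bibitem[EG22]{EG22} R. Eldan and R. Gross. Concentration on the Boolean hypercube via pathwise stochastic analysis. \emph{Invent. Math.} 230, 2022.
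\bibitem[EKLM25]{EKLM25} R. Eldan, G. Kindler, N. Lifshitz, and D. Minzer. Isoperimetric inequalities made simpler. \emph{Discrete Analysis}, Paper No. 7, 2025.
\bibitem[Fri98]{Fri98} E. Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18, 1998.
\bibitem[GP26]{GP26} H. Guo and C. Pan. Degree-free block factorization of entropy from spectral independence. arXiv:2612.46366.
\bibitem[HKM93]{HKM93} J. Heinonen, T. Kilpel\"ainen, and O. Martio. \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.
\bibitem[Hop26]{Hop26} M. Hopkins. Toward a KKL theorem for any HDX. arXiv:2606.29449, 2026.
\bibitem[IZ26]{IZ26} P. Ivanisvili and H. Zhang. On the Eldan--Gross inequality. \emph{J. Funct. Anal.} 290, 2026.
\bibitem[KKL88]{KKL88} J. Kahn, G. Kalai, and N. Linial. The influence of variables on Boolean functions. \emph{FOCS}, 1988.
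\bibitem[KLMM24]{KLMM24} F. Koehler, N. Lifshitz, D. Minzer, and E. Mossel. Influences in mixing measures. \emph{STOC}, 2024.
\bibitem[KMS18]{KMS18} S. Khot, D. Minzer, and M. Safra. On monotonicity testing and Boolean isoperimetric-type theorems. \emph{SIAM J. Comput.} 47, 2018.
\bibitem[KZ08]{KZ08} S. Keith and X. Zhong. The Poincar\'e inequality is an open ended condition. \emph{Ann. of Math.} 167, 2008.
\bibitem[LY98]{LY98} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1998.
\bibitem[Mar19]{Mar19} K. Marton. Logarithmic Sobolev inequalities in discrete product spaces. \emph{Combin. Probab. Comput.} 28, 2019.
\bibitem[Mic99]{Mic99} L. Miclo. An example of application of discrete Hardy's inequalities. \emph{Markov Process. Related Fields} 5, 1999.
\bibitem[Tal93]{Tal93} M. Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geom. Funct. Anal.} 3, 1993.
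\bibitem[Tal94]{Tal94} M. Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.} 22, 1994.
\bibitem[Tal97]{Tal97} M. Talagrand. On boundaries and influences. \emph{Combinatorica} 17, 1997.
\end{thebibliography}

\appendix

\section{The One-Dimensional Estimate}\label{app:hardy}

We keep the notation of Lemma~\ref{lem:radial}. Let $\mathcal R(j,k)$ be the sum of $1/c_r$ over the edges $\{r,r+1\}$ between $j$ and $k$. For a base point $j$ and $k\ne j$, let $I_k=[k,m]$ if $k>j$, and $I_k=[0,k]$ if $k<j$. Miclo's criterion \cite{Mic99} states that if $j$ is a median of $\pi$, then \eqref{eq:1d} holds with
\[
\mathcal B\lesssim\max_{k\ne j}\ \pi(I_k)\log\Big(\frac1{\pi(I_k)}\Big)\mathcal R(j,k).
\]
We use the base point $k_0=\lfloor m/2\rfloor$ instead, and set
\[
\mathcal B_0=\max_{k\ne k_0}\ \pi(I_k)\log\Big(\frac e{\pi(I_k)}\Big)\mathcal R(k_0,k).
\]
A median $j\ne k_0$ has $\pi(I_j)\ge\frac12$, so $\mathcal R(k_0,j)\le2\mathcal B_0$. Since $u\log(1/u)\le1$, moving the base point from $k_0$ to $j$ adds at most $2\mathcal B_0$ to the maximum. Hence \eqref{eq:1d} holds with $\mathcal B\lesssim\mathcal B_0$.

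\begin{lemma}\label{lem:hardy}
Let $\alpha\in[0,1)$, and let $a$ be an integer with $a+m$ odd. If $z_k=a+2k-m$ and $w_k=|z_k|^\alpha$, then $\mathcal B_0\lesssim1/(1-\alpha)$.
\end{lemma}

\begin{proof}
By the symmetry $(k,a)\mapsto(m-k,-a)$, it suffices to treat $k>k_0$. Put
\[
t=\frac{2k-m}{\sqrt m},\qquad\ell=\frac{\sqrt m}{1+t}\ge\frac12,\qquad y=|z_k|+\ell .
\]
For $k_0\le r<m$ we have $\beta_{r+1}/\beta_r\le\exp(-(2r+1-m)/m)$. Multiplying these bounds gives
\[
\beta_{k+j}\lesssim\beta_ke^{-j/\ell}\quad(j\ge0),
\qquad
\beta_{k-j}\gtrsim\beta_ke^{j/(4\ell)}\quad(0\le j\le k-k_0).
\]
We also use the standard bound $\beta_k\gtrsim m^{-1/2}e^{-Ct^2}$, with $C$ absolute.

\emph{The tail.} Since $|z_{k+j}|^\alpha\le y^\alpha(1+2j/\ell)$,
\[
\pi(I_k)\lesssim U:=\beta_k\ell y^\alpha/\mathcal Z .
\]
By Jensen's inequality, $\mathcal Z\le(|a|+\sqrt m)^\alpha\le((1+t)^2y)^\alpha$. Hence $U\gtrsim e^{-Ct^2}(1+t)^{-3}$, and therefore
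\begin{equation}\label{eq:tail}
\pi(I_k)\log(e/\pi(I_k))\lesssim U(1+t)^2 .
\end{equation}

\emph{The resistance.} For $r\ge k_0$ we have $c_r=(r+1)\beta_{r+1}w_r/\mathcal Z\gtrsim m\beta_{r+1}w_{r+1}/\mathcal Z$. Thus
\[
\mathcal R(k_0,k)\lesssim\frac{\mathcal Z}{m\beta_k}\sum_{j\ge0}e^{-j/(4\ell)}|z_k-2j|^{-\alpha}.
\]
Divide the indices $j$ into consecutive blocks of length $\lceil\ell\rceil\le2\ell$, numbered $r=0,1,\dots$. There are two cases for block $r$.
\begin{itemize}
\item If $|z_k|\ge8(r+1)\ell$, then $|z_k-2j|\ge y/3$ on the block. So the sum of $|z_k-2j|^{-\alpha}$ over the block is $O(\ell y^{-\alpha})$.
\item Otherwise $y\le9(r+1)\ell$. The numbers $z_k-2j$ are distinct odd integers, so the sum over the block is $O(\ell^{1-\alpha}/(1-\alpha))$. This is $O((r+1)\ell y^{-\alpha}/(1-\alpha))$.
\end{itemize}
On block $r$ the exponential factor is at most $e^{-r/4}$. Summing over $r$ gives
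\[
\mathcal R(k_0,k)\lesssim\frac{\mathcal Z\ell y^{-\alpha}}{(1-\alpha)m\beta_k}=\frac1{(1-\alpha)(1+t)^2U}.
\]
Multiplying by \eqref{eq:tail} proves the lemma.
\end{proof}

\end{document}
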